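\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Counting attracting domains]{Counting the attracting domains of maps tangent to the identity with one characteristic direction}
\author{Claude}
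\date{Autonomous unpublished manuscript}
\begin{abstract}
A germ on $\C^2$ that is tangent to the identity, and whose only characteristic direction is non-degenerate, is known to have a domain of attraction. We prove that it has exactly $k(k-1)$ invariant basins, where $k$ is its order, and no spiral domain. For an automorphism these basins are Fatou-Bieberbach domains, and they are precisely the periodic Fatou components attracted to the fixed point. We also show that individual orbits may converge along no direction, and that in every dimension greater than two there may be no domain of attraction.
\end{abstract}
\maketitle

\section*{Introduction}
This paper determines all invariant attracting domains of a holomorphic germ on $\C^2$ that is tangent to the identity and has just one characteristic direction, a non-degenerate one. The terminology is explained in \S\ref{prelim}.

\begin{thmA}
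Let $f\in\End(\C^2,O)$ be tangent to the identity of order $k$, and suppose that its only characteristic direction $[v]$ is non-degenerate. There are $k(k-1)$ disjoint invariant domains $\Omega_{il}$ and $k-1$ parabolic curves $\cC_i$ $(1\le i\le k-1$, $1\le l\le k)$, all attracted to $O$ along $[v]$, with the following properties.
\begin{enumerate}
\item On each $\Omega_{il}$, $f$ is conjugate to $(\tau,\omega)\mapsto(\tau,\omega+1)$.
\item Every orbit converging to $O$ along $[v]$ enters one of the $\Omega_{il}$ or one of the $\cC_i$.
\item If $V$ is any non-wandering attracting domain, then there is a single pair $(i,l)$ such that every orbit starting in $V$ enters $\Omega_{il}$.
\end{enumerate}
\end{thmA}

Lapan \cite{L} proved that $f$ has a domain as in (1), and this also follows from the work of Vivas \cite{V}. Several such domains are implicit in the choice of roots in their constructions. The main point of Theorem A is (3), which says that there are no others. Nothing is assumed there about how the orbits approach $O$, so spiral domains are excluded, whatever the higher order terms of $f$ are. The case $k=2$ covers every germ whose quadratic part is of type $(1_{11})$ in Abate's list \cite{A}.

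\begin{thmB}
If $f$ as in Theorem A is an automorphism of $\C^2$, then it has exactly $k(k-1)$ periodic Fatou components on which $f^n\to O$. Each of them is invariant and is mapped onto $\C^2$ by a biholomorphism conjugating $f$ to a translation.
\end{thmB}

In particular, the Fatou-Bieberbach domain of \cite[Theorem B]{L} is a whole Fatou component. Both theorems rest on a distortion estimate, Theorem \ref{dist}, which holds in any dimension for every germ without degenerate characteristic directions.

One would like to have (3) for every convergent orbit, as in the Leau-Fatou flower theorem, and one would like to have Lapan's theorem in every dimension. Both statements are false.

\begin{thmC}
For every germ as in Theorem A, there is a polynomial map of $\C^2$ with the same $k$-jet having an orbit that converges to $O$ along no direction.
\end{thmC}

\begin{thmD}
For every $d\ge3$ there is a polynomial automorphism of $\C^d$, tangent to the identity of order $2$, whose only characteristic direction is non-degenerate and for which the set of points attracted to $O$ has measure zero.
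\end{thmD}

We do not decide whether a germ as in Theorem A can have a \emph{wandering} attracting domain outside the basins of the $\Omega_{il}$.

In \S1 we recall earlier work and integrate the leading part of $f$. In \S2 we find the invariant regions, and in \S3 we conjugate $f$ to a translation on them. The distortion estimate is proved in \S4 and is used in \S5 to finish Theorem A. We deduce Theorem B in \S6 and construct the examples of Theorems C and D in \S7.

\section{Preliminaries}\label{prelim}
Let $\End(\C^d,O)$ be the set of holomorphic germs of self-maps of $\C^d$ fixing the origin. We always use an injective representative, and a subscript $n$ on a point or a coordinate denotes its value after $n$ iterations.

\begin{Def}
A germ $f$ is \emph{tangent to the identity of order $k\ge2$} if $f(z)=z+P(z)+O(|z|^{k+1})$ with $P\not\equiv0$ homogeneous of degree $k$. A direction $[v]\in\p^{d-1}$ is \emph{characteristic} if $P(v)=\lambda v$ for some $\lambda\in\C$, and \emph{non-degenerate} if moreover $\lambda\ne0$. Throughout, $\nu:=k-1$.
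\end{Def}

\begin{Def}
An orbit converges to $O$ \emph{along $[v]$} if $O\ne z_n\to O$ and $[z_n]\to[v]$. An \emph{attracting domain} is a connected open set $V$ on which the iterates are defined and tend to $O$ locally uniformly. It is \emph{non-wandering} if $f^m(V)\cap V\neq\emptyset$ for some $m\ge1$. A \emph{parabolic curve} is an invariant holomorphic disc that is attracted to $O$ and has $O$ on its boundary.
\end{Def}

A direction along which some orbit converges is characteristic \cite[Proposition 2.3]{H2}. \'Ecalle and Hakim showed that a non-degenerate direction carries $k-1$ parabolic curves \cite{H2}, and Hakim found attracting domains when its directors have positive real part \cite{H1}. Our direction has director zero, which is the case treated in \cite{L,V}. L\'opez-Hernanz and Rosas \cite{LR} found parabolic manifolds along arbitrary characteristic directions in dimension two; see also the survey \cite{LH}. Flower theorems for certain reduced germs are due to the same authors and to Morvan (see \cite{M}), and one for reduced saddle-nodes has been announced \cite{LRV}. Parts (1) and (2) of Theorem A are local statements at a saddle-node of the blow-up, so they overlap with that announcement. We prove them in the form that we need.

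Part (3) involves all directions at once. Spiral domains, whose orbits converge along no direction, do exist for other leading parts, even without degenerate directions \cite{ABT,B}. Following Abate and Tovena \cite{AT}, we study this global question through the real trajectories of $\dot z=P(z)$.

Since $\rho^{-1}f(\rho z)=z+\rho^\nu P(z)+O(\rho^k)$, iterating $f$ at scale $\rho$ is an Euler scheme for this equation. Hence, if $\rho_j\to0^+$ and $q_j/\rho_j\to z$, and if $z(t)$ is the trajectory with $z(0)=z$, then
\begin{equation}\label{euler}
\rho_j^{-1}f^{\lfloor t/\rho_j^\nu\rfloor}(q_j)\longrightarrow z(t)
\end{equation}
locally uniformly on the maximal interval of existence $(T_-(z),T_+(z))$.

Except in \S4 and Theorem D, $f$ is as in Theorem A. The following normal form is essentially that of \cite{L}.

\begin{lem}
In suitable linear coordinates, $[v]=[0:1]$ and $P=(xS,\,yS+x^k)$, where $S$ is homogeneous of degree $\nu$ and $S(0,1)=-1/\nu$.
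\end{lem}
\begin{proof}
The characteristic directions are the zeros of $xP^2-yP^1$, so we may assume that this form is $bx^{k+1}$ with $b\neq0$. Then $P=(xS,yS+bx^k)$, and non-degeneracy means $S(0,1)\ne0$. Now rescale $y$ and then $x$.
\end{proof}

Put
$$u:=\frac xy,\quad s:=\frac1u,\quad w:=y^{-\nu},\quad a(u):=-\nu\big(S(u,1)+u^k\big),\quad \xi(u):=\frac1{ku^k}.$$
Then $a(0)=1$, and $\dot z=P(z)$ becomes
\begin{equation}\label{model}
\dot w=a(u),\qquad \dot u=-\frac{u^{k+1}}w,\qquad\text{so that}\quad\frac{d}{dt}\xi(u)=\frac1w .
\end{equation}
Define
\begin{align*}
H(s)&:=-\nu\int_0^sS(1,\sigma)\,d\sigma=\frac{s^k}k+\cdots,&F(s)&:=\int_0^se^{H(\sigma)}d\sigma,\\
\Lambda(u)&:=H(1/u)+\nu\log u,& c&:=x^\nu e^{H(s)}=\frac{e^{\Lambda(u)}}{w}.
\end{align*}
On $\{x\ne0\}$ we have $\dot s=x^\nu$ and $\dot x=x^kS(1,s)$. It follows that
\begin{equation}\label{int}
\dot c=0,\qquad \frac d{dt}F(s)=c,\qquad\text{and also}\quad \Lambda'(u)=-\frac{a(u)}{u^{k+1}} .
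\end{equation}
The functions $(c,F)$ are local coordinates on $\{x\neq0\}$. The set $\{\re\xi(u)<0\}$ consists of $k$ sectors, separated by angles $\pi/k$. For each such sector $\Delta$, the function $F(1/u)$ has a finite limit $A(\Delta)$ as $u\to0$ tangentially to the bisector of $\Delta$.

\begin{lem}\label{traj}
Let $z$ have $x\ne0$, and let $T=T_\pm(z)$. Along the trajectory of $z$, $u\to0$ as $t\to T$.
\begin{enumerate}
\item If $T$ is infinite, then $w\sim t$ and $\xi(u)\sim\log|t|$.
\item If $T$ is finite, then $w\sim t-T$ and $\xi(u)\sim\log|t-T|$. Thus the trajectory ends in one of the sectors $\Delta$, and $A_\pm(z):=A(\Delta)$ satisfies
\begin{equation}\label{times}
A_\pm(z)-F(s(z))=c(z)\,T_\pm(z).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
If $T$ is infinite, then $F(s)\to\infty$ by \eqref{int}, so $s\to\infty$. If $T$ is finite, then $|z(t)|\to\infty$. As $x^\nu=ce^{-H(s)}$ and $y=sx$, this again forces $s\to\infty$, and then $w\to0$. In both cases $\dot w\to1$, and the assertions follow from \eqref{model} and \eqref{int}.
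\end{proof}

A trajectory with $x\neq0$ and both $T_\pm$ finite is a \emph{saddle connection}. On it,
\begin{equation}\label{sc}
A_+-A_-=c\,(T_+-T_-).
\end{equation}

\section{Invariant Regions}
For $|u|\le1$ and $y$ small, $f$ takes the form
\begin{equation}\label{map}
w_1=w+a(u)+O(y),\qquad u_1=u-\frac{u^{k+1}}w+O(y^k).
\end{equation}
Note that $y^k=y/w$. For $0<\eta\le\pi/8$, let $\cS:=\{|\arg(w-R)|<\pi-\eta\}$. An \emph{attracting chart} is the set $\{w\in\cS,\ |u|<\delta\}$ together with one of the $\nu$ branches of $y=w^{-1/\nu}$. A \emph{repelling chart} is defined in the same way with $-\cS$. The inverse $f^{-1}$ satisfies \eqref{map} with $-w$ in place of $w$. So whatever is proved for $f$ in attracting charts holds for $f^{-1}$ in repelling charts.

If $w_0\in\cS$ and $|w_{n+1}-w_n-1|\le\frac14\sin\eta$ for all $n$, then
\begin{equation}\label{sum}
w_n\in\cS,\qquad |w_n|\ge C^{-1}(|w_0|+n),\qquad \sum_{n\ge0}|y_n|^k\le C|y_0|,
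\end{equation}
where $C$ depends only on $\eta$ and $k$. We take $\delta$ small and $R$ large, so that this applies to any orbit for as long as $|u|<\delta$. Each function below is constructed on a slightly larger chart (smaller $\eta$ and $R$, larger $\delta$) than the one on which it is used. By Cauchy's estimates, a holomorphic $O(y)$ term then has $w$-derivative $O(y^k)$ and $u$-derivative $O(y)$.

\begin{lem}\label{straight}
Given $\eta$, there are $\delta$ and $R$ such that every chart carries a holomorphic function $U=u+O(y)$ with
\begin{equation}\label{U}
U_1=U-\frac{U^{k+1}}{w}\big(1+O(y)\big).
\end{equation}
\end{lem}
\begin{proof}
It suffices to treat an attracting chart. We first find an invariant graph, in the manner of \cite{H2}. Let $E(w,u):=u_1-u$. Consider the holomorphic functions $\phi$ on $\cS$ with $|\phi|\le M|y|$. They form a compact convex set for locally uniform convergence. Let $g(w):=w_1(w,\phi(w))$ and
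$$(\mathcal T\phi)(w):=-\sum_{n\ge0}E\big(g^n(w),\phi(g^n(w))\big).$$
Once $R$ is large, $|E(w,\phi(w))|\le C|y|^k$ with $C$ independent of $M$. By \eqref{sum}, for large $M$ the operator $\mathcal T$ maps this set continuously into itself. The Schauder-Tychonoff theorem gives a fixed point $\phi$. It satisfies $\phi(g(w))=\phi(w)+E(w,\phi(w))$, so its graph is invariant.

Start with $U=u-\phi(w)$. For any holomorphic $U=u+O(y)$, the function $(w,U)$ is a coordinate system, and \eqref{map} and Cauchy's estimates give
\begin{equation}\label{rough}
U_1-U+U^{k+1}/w=O(y^k).
\end{equation}
Suppose that $U_1-U=b(w)U^m+\cdots$ along the graph $\{U=0\}$, with $1\le m\le k$. Then $b=O(y^k)$ by \eqref{rough}. Replace $U$ by
$$U\prod_{n\ge0}(1+b\circ g^n)\quad\text{if }m=1,\qquad\qquad U+U^m\sum_{n\ge0}b\circ g^n\quad\text{if }m\geq2 .$$
The new function is still $u+O(y)$ by \eqref{sum}, and $U_1-U$ now vanishes to order $m+1$. After $k$ steps the left side of \eqref{rough} vanishes to order $k+1$. It is then $O(y^kU^{k+1})$ by Schwarz's lemma.
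\end{proof}

We write $U^+$ in attracting charts and $U^-$ in repelling charts. Where $U^\pm\ne0$, put
$$\xi^\pm:=\xi(U^\pm),\qquad \tau^\pm:=\Lambda(U^\pm)-\log w,$$
with logarithms continued along orbits and paths. By \eqref{int}, \eqref{map} and \eqref{U},
\begin{equation}\label{quasi}
\xi^\pm_1=\xi^\pm+\frac{1+O(y)}w,\qquad \tau^\pm_1=\tau^\pm+O(y^k).
\end{equation}
Indeed, $\Lambda(U_1)-\Lambda(U)$ and $\log(w_1/w)$ are both $(a(U)+O(y))/w$. These estimates are uniform however small $U$ is, which will be essential in \S5.

Now take $\eta=\pi/8$ and $R$ large. In the $i$th attracting chart, let $\Omega_{i1},\dots,\Omega_{ik}$ be the components of
$$\{|\arg(w-R)|<\pi/8,\ \ |\arg(\xi^+-R)|<\pi/4\},$$
and let $\cC_i:=\{|\arg(w-R)|<\pi/8,\ U^+=0\}$. We call the $\Omega_{il}$ \emph{petals}. The curve $\cC_i$ lies in the closure of each of $\Omega_{i1},\dots,\Omega_{ik}$.

\begin{prop}\label{petals}
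The petals and curves are invariant. On them $f^n\to O$ uniformly, $|z_n|\le C|z|$, $u_n\to0$ and $w_n\sim n$. Moreover, there is $\delta_0>0$ such that every orbit tending to $O$ with $|x_n|<\delta_0|y_n|$ for all large $n$ enters a petal or a curve.
\end{prop}
\begin{proof}
While $|u|$ is small, the increments of $w$ are close to $1$. So the sector for $w$ is invariant and $|w_n|\asymp|w|+n$. By \eqref{U}, the condition $U=0$ is invariant. If $U\ne0$, then by \eqref{quasi} the increments of $\xi^+$ have argument less than $\pi/6$ in absolute value, and their moduli have infinite sum. So the sector for $\xi^+$ is invariant and $U_n\to0$. Each component is invariant because $U_1/U$ is close to $1$.

For the last assertion, $w_n$ eventually enters its sector. The same remark on increments then shows that either $U_n=0$, or $\xi_n^+$ eventually enters its sector.
\end{proof}

This proves Theorem A(2).

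\section{Conjugacy to Translation}
We use a standard construction of Fatou coordinates.

\begin{lem}\label{fatou}
Let $g$ be a holomorphic self-map of a convex domain $\Pi\subset\C$, with $g^{n+1}-g^n\to\alpha$. Suppose that $\sum_n|g'\circ g^n-1|$ converges locally uniformly, with sum at most $1/4$. Then, for $w_*\in\Pi$, the limit $\omega:=\lim(g^n-g^n(w_*))$ exists and is injective. It satisfies $\omega'=\prod_n g'\circ g^n$ and $\omega\circ g=\omega+\alpha$.
\end{lem}
\begin{proof}
The derivatives $(g^n)'$ converge locally uniformly to the product. The product has positive real part, which gives injectivity on a convex set.
\end{proof}

\begin{prop}\label{conj}
On each petal $\Omega$ there is an injective holomorphic map $\Psi=(\tau,\omega)$ such that $\Psi\circ f=\Psi+(0,1)$ and $\bigcup_{n\geq0}\big(\Psi(\Omega)-(0,n)\big)=\C^2$.
\end{prop}
\begin{proof}
By \eqref{sum} and \eqref{quasi}, the invariant function $\tau:=\lim\tau_n^+=\tau^++O(y)$ is defined on $\Omega$. It is also defined on the larger petal with angles $\pi/6$, $\pi/3$ and vertex $R/2$. In the coordinates $(w,\xi^+)$ we therefore have
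$$\partial\tau/\partial\xi^+=a(U)+O(y),\qquad \partial\tau/\partial w=O(1/w).$$
So $(w,\tau)$ is injective on $\Omega$.

Let $\D_N:=\{|\tau|<N\}$ and $\Pi_N:=\{|\arg(w-R_N)|<\pi/8\}$, where $R_N$ increases fast enough. Rouch\'e's theorem on the disc $|\xi^+-\log w|\le\frac1{10}|\log w|$ shows that the image of $(w,\tau)$ contains $\Pi_N\times\D_N$, and that $\xi^+\sim\log w$ there. On this set $f(w,\tau)=(g_\tau(w),\tau)$ with $g_\tau(w)=w+a(U)+O(y)$. Since $dU/d\xi^+=-U^{k+1}$,
$$g_\tau'(w)-1=O\big(|w|^{-1}|\log w|^{-1-1/k}\big).$$
This is summable along orbits. Lemma \ref{fatou} gives a holomorphic function $\omega_N$ on $\Pi_N\times\D_N$, injective in $w$, with $\omega_N\circ f=\omega_N+1$. Every orbit in $\Omega\cap\{|\tau|<N\}$ enters $\Pi_N\times\D_N$, so this equation extends $\omega_N$ to $\Omega\cap\{|\tau|<N\}$.

The product formula shows that $\omega_{N+1}-\omega_N$ is a holomorphic function of $\tau\in\D_N$ alone. Subtracting a polynomial in $\tau$ from each $\omega_{N+1}$ in turn, we make it smaller than $2^{-N}$ on $\D_{N-1}$. Let $\omega:=\lim\omega_N$.

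Two points with the same $(\tau,\omega)$ have a common iterate in some $\Pi_N\times\D_N$, so they are equal. Finally, for fixed $\tau$ we have $\omega=w+o(w)$. By Rouch\'e's theorem, given any $\omega_0$, the function $\omega(\cdot,\tau)$ takes the value $\omega_0+n$ for all large $n$.
\end{proof}

This proves Theorem A(1).

\section{Bounded Distortion}
In this section $f\in\End(\C^d,O)$ is tangent to the identity and has no degenerate characteristic direction. Equivalently, $|P(z)|\ge c_0|z|^k$ for some $c_0>0$. The next proof combines Brody's rescaling \cite{Br} with the argument behind the Bernstein-Siciak theorem on separate analyticity \cite{S}.

\begin{thm}\label{dist}
Let $B$ be a ball centred at $O$ on which $f$ is defined, and let $K$ be the set of points whose forward orbit stays in $B$. There is a constant $C$ such that
$$|\varphi'(0)|\le C|\varphi(0)|\qquad\text{for every holomorphic }\varphi:\D\to K .$$
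\end{thm}
\begin{proof}
Let $\mu(r):=\sup_\varphi|\varphi'(0)|/\max(|\varphi(0)|,r)$. This is finite because $B$ is bounded. Suppose that $\mu_j:=\mu(r_j)\to\infty$ for some $r_j\to0$. Choose $\varphi_j$ with
$$|\varphi_j'(0)|\ge\tfrac12\mu_j\rho_j,\qquad\text{where }\rho_j:=\max(|\varphi_j(0)|,r_j).$$
Then $\rho_j\to0$. Put $\Phi_{j,n}(\zeta):=\rho_j^{-1}f^n(\varphi_j(\zeta/\mu_j))$. Each $f^n\circ\varphi_j$ is again a disc in $K$. Applying the definition of $\mu_j$ to its subdiscs of radius $1/2$, we get $|\Phi_{j,n}'|\le2\max(|\Phi_{j,n}|,1)$ for $|\zeta|<\mu_j/2$. Hence
\begin{equation}\label{growth}
|\Phi_{j,n}(\zeta)|\le\max(|\Phi_{j,n}(0)|,1)\,e^{2|\zeta|}.
\end{equation}
Along a subsequence, $\Phi_{j,0}$ converges to an entire map $\Phi_0$ with $|\Phi_0'(0)|\ge1/2$.

Let $\Phi(t,\zeta)=\sum_le_l(t)\zeta^l$ be the image of $\Phi_0(\zeta)$ under the complex flow of $P$. For some $t_0>0$ it is holomorphic and bounded on $\{|t|<2t_0,\ |\zeta|<1\}$, so $|e_l(t)|\le C$ for $|t|<2t_0$. For real $t\in[0,t_0]$, \eqref{euler}, \eqref{growth} and Montel's theorem show that $\Phi(t,\cdot)$ is entire and bounded by $Ce^{2|\zeta|}$. So $|e_l(t)|\le C(2e/l)^l$ on $[0,t_0]$. By the two-constants theorem there is $\kappa>0$ with
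$$|e_l(t)|\le C(2e/l)^{\kappa l}\qquad\text{for }|t|\le t_0,\ l>2e .$$
Therefore $\Phi$ extends holomorphically to $\{|t|<t_0\}\times\C$, where it still solves $\partial_t\Phi=P(\Phi)$.

Now let $z(t)$ be any solution that is holomorphic on $|t|\le t_1:=t_0/2$. Choose $t$ maximizing $(t_1-|t|)|z(t)|^\nu$, and let $r:=t_1-|t|$. On the disc of radius $r/2$ about $t$ we have $|z|\le2|z(t)|$. So $c_0|z(t)|^k\le|z'(t)|\le4|z(t)|/r$, and
$$t_1|z(0)|^\nu\le r|z(t)|^\nu\le4/c_0 .$$
Thus $\Phi_0$ is bounded, contradicting Liouville's theorem. Hence $\mu$ is bounded, which is the assertion.
\end{proof}

\begin{cor}\label{limits}
Let $V$ be an attracting domain and $p\in V$.
\begin{enumerate}
\item The maps $f^n/|f^n(p)|$ form a normal family on $V$. Their limits, which we call \emph{rescaled limits}, omit $O$.
\item If the orbits starting in a non-empty open subset of $V$ converge along $[v]$, then $[f^n]\to[v]$ locally uniformly on $V$.
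\item For every rescaled limit $\Phi$, the functions $T_\pm\circ\Phi$ are constant on $V$.
\end{enumerate}
\end{cor}
\begin{proof}
A relatively compact subdomain of $V$ is mapped into $K$ by all high iterates. By Theorem \ref{dist}, $\|Df^n\|\le C|f^n|$ on compact subsets of $V$. So $f^n$ does not vanish, and $|f^n(q)|\asymp|f^n(q')|$ uniformly in $n$ and in $q,q'$ in a compact set. This gives (1). In (2), every rescaled limit takes values in the line $\C v$, by the identity theorem.

For (3), let $\Phi=\lim f^{n_j}/\rho_j$. By \eqref{euler}, the trajectories of $\Phi(q)$ and $\Phi(q')$ have comparable norms, uniformly in $t$, as long as both exist. So they blow up at the same times. For $t<0$ this uses that $n_j+\lfloor t/\rho_j^\nu\rfloor\to\infty$. That holds because the backward iterates of $f^{n_j}(q)$ involved in \eqref{euler} tend to $O$ uniformly, so they cannot include any fixed iterate of $q$.
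\end{proof}

For an automorphism without degenerate directions, (2) shows that a Fatou component meeting one of Hakim's basins contains only orbits that converge along the same direction.

\section{Absence of Other Domains}
We return to the setting of Theorem A. Let $V$ be an attracting domain.

\begin{prop}\label{allornone}
If some orbit starting in $V$ enters a petal or a curve, then all orbits starting in $V$ enter one and the same petal.
\end{prop}
\begin{proof}
Let $V_{il}$ be the open set of points of $V$ whose orbit enters $\Omega_{il}$, and let $Z$ be the set of those whose orbit enters a curve. Each point of $Z$ lies in the closure of $k\geq2$ of the disjoint sets $V_{il}$. So some $V_{il}$ is non-empty. By Corollary \ref{limits}(2) and Proposition \ref{petals}, $V$ is the disjoint union of $Z$ and the $V_{il}$. The set $Z$ is closed in $V$ and lies in countably many complex curves, so $V\setminus Z$ is connected. Hence only one $V_{il}$ is non-empty, and then $Z=\emptyset$.
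\end{proof}

For the rest of the section, suppose that no orbit starting in $V$ enters a petal or a curve, and that $p$ and $f^m(p)$ both lie in $V$. We must reach a contradiction. Fix a path $\gamma$ in $V$ from $p$ to $f^m(p)$.

\begin{lem}\label{const}
Every rescaled limit $\Phi$ either satisfies $x\circ\Phi\equiv0$, or is constant with value on a saddle connection. In particular, the diameter of $[f^n(\gamma)]\subset\p^1$ tends to $0$.
\end{lem}
\begin{proof}
Let $\Phi=\lim f^{n_j}/\rho_j$, and suppose that $x(\Phi(q))\ne0$. If $T_+(\Phi(q))=\infty$, take $t$ large in Lemma \ref{traj}(1). By \eqref{euler}, the point $f^{n_j+\lfloor t/\rho_j^\nu\rfloor}(q)$ then lies in a petal for large $j$, which is excluded. If $T_-(\Phi(q))=-\infty$, the backward orbit of $f^{n_j}(q)$ similarly enters a petal of $f^{-1}$. This whole backward orbit is then $O(\rho_j)$, which is absurd, since it contains any given high iterate of $q$.

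So $T_\pm\circ\Phi$ are finite, and they are constant by Corollary \ref{limits}(3). There are finitely many possible values of $A_\pm$. By \eqref{times} and \eqref{sc}, the local coordinates $(c,F)$ take finitely many values on the part of $\Phi(V)$ where $x\ne0$. Hence $\Phi$ is constant.
\end{proof}

Thus $f^n(V)$ shadows one saddle connection after another, passing close to $[0:1]$ in between. During such a passage a single orbit can be deflected, because $U^+\ne U^-$; this is the source of Theorem C. The next lemma shows that a path joining a point to one of its iterates cannot be deflected as a whole. It is the only place where we use that $V$ is non-wandering.

\begin{lem}\label{noscatter}
Let $\gamma_j$ be paths from $q_j$ to $f^m(q_j)$ in the intersection of an attracting and a repelling chart, with $u(q_j)\to0$. Assume the following.
\begin{enumerate}
\item For some $h_j\to\infty$, the values of $w/h_j$ on $\gamma_j$ stay in a fixed compact subset of $\{4\eta<|\arg w|<\pi-4\eta\}$.
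\item $U^\pm$ do not vanish on $\gamma_j$, and the oscillations of $\tau^+$ and $\tau^-$ along $\gamma_j$ tend to $0$.
\end{enumerate}
Then $U^+(q_j)-U^-(q_j)=o(\sigma_j^{k+1})$, where $\sigma_j:=\max_\pm|U^\pm(q_j)|$.
\end{lem}
\begin{proof}
We treat the case $\im w>0$; the other is symmetric. We drop the index $j$ and mark values at $q_j$ with a star. Let $D:=U^+-U^-=O(y)$.

Along $\gamma_j$ we have $\Lambda(U^\pm)-\Lambda(U_*^\pm)=\log(w/w_*)+o(1)$, which is bounded. Since $U_*^\pm\to0$ and $\Lambda'(U)\sim-U^{-k-1}$, continuity along the path gives
$$U^\pm=U_*^\pm-(U_*^\pm)^{k+1}\big(\log(w/w_*)+o(1)\big).$$
Subtracting, and using $(U_*^+)^{k+1}-(U_*^-)^{k+1}=O(\sigma^kD_*)$, we get
\begin{equation}\label{flat}
D=D_*+o\big(|D_*|+\sigma^{k+1}\big)\qquad\text{on }\gamma_j .
\end{equation}

\emph{Reduction to one variable.} Use the coordinates $(w,U^+)$, and put
$$b(w):=D(w,U_*^+),\qquad g(w):=w_1(w,U_*^+).$$
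At $(w,U_*^+)$ we have $|U^\pm|\le\sigma+|b|$. Apply \eqref{U} to both $U^+$ and $U^-$, and use $\partial D/\partial U^+=O(y)$. This gives
$$|b\circ g-b|\le\frac C{|w|}\Big((\sigma+|b|)^k|b|+|y|(\sigma+|b|)^{k+1}\Big).$$
Here $|b|\le C|y|$. Also $\sigma^k|b|\le|y|^{1/2}(|b|+C\sigma^{2k})$, as one sees by comparing $\sigma^k$ with $|y|^{1/2}$. So the right side is at most $C|y|^{1/2}|w|^{-1}(|b|+\sigma^{k+1})$.

We have $g=w+a(U_*^+)+O(y)$ and $g'=1+O(y^k)$. So Lemma \ref{fatou} applies on a fixed half-plane $\{-2\eta<\arg(w-R')<\pi-2\eta\}$. After division by $a(U_*^+)$ it yields a coordinate $\omega$ with $\omega\circ g=\omega+1$, and $\omega/w\to1$ as $j$ and $w$ tend to infinity. As a function of $\omega$, $b$ is defined for $3\eta<\arg\omega<\pi-3\eta$ and $|\omega|$ large. With $\kappa:=1/(2\nu)$, it satisfies
\begin{equation}\label{almost}
|b(\omega+1)-b(\omega)|\le C|\omega|^{-1-\kappa}\big(|b(\omega)|+\sigma^{k+1}\big).
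\end{equation}

On $\gamma_j$ we have $U^+-U_*^+=O(\sigma^{k+1})$. So $b$ satisfies \eqref{flat} on the path $w(\gamma_j)$, and this path ends within $O(\sigma^{k+1})$ of $g^m(w_*)$. Adding a segment, we obtain a path $\beta$ from $\omega_*$ to $\omega_*+m$ on which $b$ satisfies \eqref{flat}. By \eqref{almost}, applied $O(h)$ times, $b$ also satisfies \eqref{flat} at all integer translates of points of $\beta$ that lie in the strip $|\re\omega|\le1$.

\emph{The maximum principle.} In the cylinder $\C/\Z$, the path $\beta$ is a closed curve separating the two ends. Let $G$ be the component of its complement that contains the upper end. On $G$ we have $\im\omega\ge h/C$. Let $M$ be the supremum of $|b-D_*|$ over the points of the strip that project to $\overline G$. Since $b\to0$ at infinity, $|D_*|\le M<\infty$. Put $N:=M+\sigma^{k+1}$.

Choose a smooth $\chi\geq0$, supported in $(-1,1)$, with $\sum_n\chi(t+n)\equiv1$. Define the periodic function
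$$\tilde b(\omega):=\sum_n\chi(\re\omega+n)\,b(\omega+n).$$
By \eqref{almost}, both $\tilde b-b$ and $\bar\partial\tilde b$ are $O(N(\im\omega)^{-1-\kappa})$ over $\overline G$. The function $\cot\pi\omega$ is a fundamental solution of $\bar\partial$ on the cylinder. It is integrable near $0$ and bounded elsewhere. So its convolution $\psi$ with $1_G\,\bar\partial\tilde b$ is continuous, and $\sup|\psi|=O(Nh^{-\kappa})$.

The function $\tilde b-\psi-D_*$ is bounded and holomorphic on $G$, so it extends across the upper end. It is $o(N)$ on $\partial G\subset\beta$, and hence on $G$. Therefore $M=o(M+\sigma^{k+1})$, and so $|D_*|\le M=o(\sigma^{k+1})$.
\end{proof}

Let $\cA$ be the set of points with $x\ne0$ that are limits of $p_{n_j}/\rho_j$, where $n_j\to\infty$ and $\rho_j>0$. It is non-empty by Proposition \ref{petals}, it is invariant under the real flow by \eqref{euler}, and it consists of saddle connections by Lemma \ref{const}.

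\begin{prop}\label{next}
For every $z\in\cA$ there is $z'\in\cA$ with $A_-(z')=A_+(z)$ and $c(z')/c(z)>0$.
\end{prop}
\begin{proof}
We pass to subsequences freely. Let $p_{n_j^-}/\rho_j\to z$, and let $\Delta$ be the sector in which the forward trajectory of $z$ ends.

\emph{Step 1: the incoming orbit.} Fix $\eta$ and $\delta<\delta_0$ as in Lemma \ref{straight}. Take $M$ so large that $\re\xi(U)<1-M$ implies $|U|<\delta/4$. By Lemma \ref{traj}, we may move $z$ forward so that $\re w<0$, $\re\xi(u)<-M$ and $u\in\Delta$ on the rest of its trajectory.

Follow $p_n$ for $n\ge n_j^-$. While $\re w<0$, \eqref{quasi} shows that $\re\xi^-$ increases by at most $O(|y|^k)$ at each step. By \eqref{sum} for $f^{-1}$, these errors have sum $o(1)$. So the orbit keeps $|u|<\delta/2$ and $U^-\in\Delta$ up to the first time $n_j^0$ at which $\re w\ge0$. Moving $z$ further forward does not change $n_j^0$ and makes $M$ arbitrarily large. Hence $u(p_{n_j^0})\to0$.

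Let $\Phi$ be a rescaled limit along $n_j^0$. Then $x\circ\Phi\equiv0$ by Lemma \ref{const}, and $w(\Phi(p))$ is purely imaginary. On $\{x=0\}$ the flow is $\dot w=1$, so both $T_\pm$ are infinite exactly when $w$ is not real. By Corollary \ref{limits}(3), $w\circ\Phi$ takes no real value. So the paths $\gamma_j:=f^{n_j^0}\circ\gamma$ satisfy hypothesis (1) of Lemma \ref{noscatter} for some small $\eta$. From now on we use this $\eta$ and a corresponding $\delta<\delta_0$. We move $z$ forward again so that the preceding paragraph applies to the new charts.

\emph{Step 2: the outgoing orbit.} By Proposition \ref{petals}, there is a first time after $n_j^0$ at which $|u(p_n)|\ge\delta/2$. Up to that time the orbit stays in an attracting chart, with $\re w\ge0$. Rescaling at these times gives a point of $\cA$. Let $\Delta'$ be the sector in which its backward trajectory ends, and let $z'$ be a point of that backward trajectory with $u\in\Delta'$ and $\re\xi(u)<-M$.

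By \eqref{euler}, $z'=\lim p_{n_j^+}/\rho_j'$ for some earlier times $n_j^+$. The directions $[p_n]$ stay away from $[0:1]$ from time $n_j^+$ to the exit time, so $n_j^+>n_j^0$. Now go backward from $n_j^+$ to $n_j^0$. As in Step 1, \eqref{quasi} shows that $\re\xi^+<1-M$ throughout. Hence $U^+(p_{n_j^0})\in\Delta'$.

\emph{Step 3: comparison.} By Lemma \ref{const}, $|u|<\delta$ on $f^n(\gamma)$ for $n_j^-\le n\le n_j^+$. By \eqref{sum}, these paths lie in the repelling chart for $n\le n_j^0$ and in the attracting chart for $n\ge n_j^0$. By \eqref{U}, the corresponding function $U^\mp$ does not vanish on them. By \eqref{sum} and \eqref{quasi}, uniformly on $\gamma$, $\tau^-$ changes by $o(1)$ between the times $n_j^-$ and $n_j^0$, and $\tau^+$ changes by $o(1)$ between $n_j^0$ and $n_j^+$.

At the times $n_j^-$ and $n_j^+$, the rescaled iterates converge on $\gamma$ to the constants $z$ and $z'$, again by Lemma \ref{const}. So hypothesis (2) of Lemma \ref{noscatter} holds, and at $p_{n_j^0}$ we have
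$$e^{\tau^-}=\rho_j^\nu\big(c(z)+o(1)\big),\qquad e^{\tau^+}=(\rho_j')^\nu\big(c(z')+o(1)\big).$$
Lemma \ref{noscatter} gives $U^+-U^-=o(\sigma_j^{k+1})$ at this point. Therefore $U^+/U^-\to1$, which forces $\Delta'=\Delta$. It also gives $e^{\tau^+-\tau^-}\to1$, which forces $c(z')/c(z)>0$.
\end{proof}

\begin{proof}[Proof of Theorem A(3)]
Start with $z\in\cA$ and apply Proposition \ref{next} repeatedly. By \eqref{sc}, each value of $A_+$ differs from the previous one by a positive multiple of $c(z)$. This produces infinitely many distinct numbers $A(\Delta)$, whereas there are only $k$ sectors. So some orbit starting in $V$ enters a petal or a curve, and Proposition \ref{allornone} applies.
\end{proof}

\section{Fatou-Bieberbach Domains}
The Fatou set of an automorphism is the largest open set on which its iterates form a normal family of maps into $\p^2$.

\begin{proof}[Proof of Theorem B]
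The sets $\Sigma_{il}:=\bigcup_{n\geq0}f^{-n}(\Omega_{il})$ are disjoint, connected, open and invariant, and they lie in the Fatou set. The formula $\Psi=\Psi\circ f^n-(0,n)$ extends the map of Proposition \ref{conj} to a biholomorphism $\Sigma_{il}\to\C^2$ that conjugates $f$ to the translation.

Let $V$ be the Fatou component containing $\Sigma_{il}$. By the identity theorem, every limit of iterates on $V$ is the constant $O$. So $V$ is an attracting domain, and $V=\Sigma_{il}$ by Proposition \ref{allornone}. Conversely, a periodic Fatou component on which $f^n\to O$ lies in some $\Sigma_{il}$ by Theorem A(3), and so equals it.
\end{proof}

\section{Counterexamples}
\subsection*{Orbits converging along no direction}
The mechanism is the classical splitting of separatrices, and the first lemma is a computation of Poincar\'e-Melnikov type. Take $\eta=\pi/8$. A \emph{horn} is a region $\{\pi/4<\pm\arg w<3\pi/4\}$, with $|w|$ large and a choice of branch of $y$. There are $2\nu$ horns, and over each of them an attracting and a repelling chart overlap. We say that $f$ \emph{splits} if the curves $\{U^+=0\}$ and $\{U^-=0\}$ are different over every horn.

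\begin{lem}\label{split}
Some polynomial map with leading part $P$ splits.
\end{lem}
\begin{proof}
Let $g(y):=y-y^k/\nu$, and let $B\in y^k\C[y]$. Put
$$f_t(x,y):=(x,y)+P(x,y)+\big(t\,g(y)B(y),0\big).$$
The line $x=0$ is invariant under $f_0$, which acts on it by $g$. Hence the remainder in the equation \eqref{map} for $u_1$ is $O((|u|+|t|)|y|^k)$, both for $f_t$ and for its inverse. So the fixed point argument of Lemma \ref{straight} works among functions holomorphic in $(w,t)$, for $|t|<1$, with $|\phi|\le M|t||y|$.

Let $\phi_t^\pm$ be the resulting graphs, and let $\beta^\pm:=\partial_t\phi_t^\pm|_{t=0}=O(y)$. Differentiating the invariance equation gives $\beta^\pm\circ g-\beta^\pm=B$. So over a horn
$$\beta^-(y)-\beta^+(y)=\sum_{n\in\Z}B(y_n),\qquad y_n:=g^n(y).$$
For fixed $y$, this linear functional of $B$ is not zero. Otherwise $\sum_ny_n^k/(1-\zeta y_n)$ would vanish identically in $\zeta$, although it has poles. Pick one point $y$ in each horn, and take $B$ outside the $2\nu$ kernels. Then $f_t$ splits for small $t\ne0$.
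\end{proof}

\begin{lem}\label{exists}
The vector field $P$ has a saddle connection.
\end{lem}
\begin{proof}
Fix $\Delta$ and let $A:=A(\Delta)$. Integration by parts gives $F-A\sim e^H/H'$ as $u\to0$ in a slightly wider sector. So $\log(F-A)\sim s^k/k$ has an inverse $G$ on a left half-plane, and $F(G(\zeta))=A+e^\zeta$. For each $\theta\in\R$, the formulas $s=G(\log t+i\theta)$ and $x^\nu=e^{i\theta-H(s)}$ define, for small $t>0$, a trajectory that blows up as $t\to0^+$.

If all these trajectories existed for all $t>0$, then $G$ would continue along horizontal lines to a non-constant entire function omitting the zeros of $F-A$. By Picard's theorem, $F-A$ would have at most one zero. Hadamard's factorization would then give $F-A=Qe^{H}$ with $Q$ a polynomial. But then $Q'+QH'=1$, which is impossible since $\deg H'\geq1$.
\end{proof}

Let $z$ lie on a saddle connection whose backward end is in the sector $\Delta$. Near that end $\arg w\to0$, so $y$ determines an attracting chart. Fix a branch of $\Lambda$ on $\Delta$. Since $d\Lambda/d\xi\to1$, it has an inverse $\Upsilon$ with values in $\Delta$ on every horizontal half-strip far enough to the left. Near the backward end we have $u=\Upsilon(\tau_*+\log w)$, where $\tau_*$ is a constant with $e^{\tau_*}=c(z)$.

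\begin{lem}\label{out}
For $L\to\infty$, let $\ell_L$ be holomorphic maps from $\D$ to this attracting chart such that, uniformly in $\zeta\in\D$,
$$w\to\infty,\qquad w=o(L),\qquad U^+=\Upsilon\big(\tau_*+\zeta+\log(w/L)+o(1)\big).$$
Let $n:=\lfloor -T_-(z)L\rfloor$. Then, near $\zeta=0$, the maps $L^{1/\nu}f^n\circ\ell_L$ converge to an embedded disc through $z$ contained in the curve $\{A_-(z)-F=c\,T_-(z)\}$. All the intermediate iterates tend to $O$ uniformly.
\end{lem}
\begin{proof}
By \eqref{euler} we may move $z$ backward, so that $T:=-T_-(z)$ is as small as we like. While $|u|<\delta$ and at most $TL$ steps have been taken, we have $|w|\le3TL$. By \eqref{sum} and \eqref{quasi}, the formula for $U^+$ persists during this time. For small $T$ this formula keeps $|u|<\delta$, so it persists up to time $n$.

By \eqref{map}, any limit $W(t)$ of $w_{\lfloor tL\rfloor}/L$ satisfies
$$\dot W=a\big(\Upsilon(\tau_*+\zeta+\log W)\big),\qquad W(0)=0 .$$
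The right side is close to $1$, so separation of variables determines $W$ uniquely. Together with $u=\Upsilon(\tau_*+\zeta+\log W)$, it is a trajectory of $P$ that has $c=e^\zeta c(z)$ and ends in $\Delta$ as $t\to0^+$. For $\zeta=0$ it reaches $z$ at time $T$. The equation of the limit disc is \eqref{times}. The last assertion follows from \eqref{sum}.
\end{proof}

The same lemma holds for $f^{-1}$ at the forward end of the saddle connection, with $-w$, $U^-$, $A_+$ and $T_+$. We denote the corresponding data by $\Upsilon'$ and $\tau_*'$.

\begin{lem}\label{horn}
Suppose that $f$ splits. On the curve $\{U^+=0\}$ over an upper horn, let $\omega\sim w$ be a Fatou coordinate given by Lemma \ref{fatou}. For $|\re\omega|<2$ and $\im\omega$ large,
$$U^-=e^{2\pi i r\omega+\psi(\omega)},$$
where $r\ge1$ is an integer and $\psi$ is holomorphic, with a finite limit at infinity.
\end{lem}
\begin{proof}
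Let $b$ be the restriction of $U^-$ to this curve. Then $b\not\equiv0$ and $b=O(y)$. By \eqref{U}, $b(\omega+n)=b(\omega)e^{J_n(\omega)}$ for bounded $n$, with $J_n=O(\omega^{-2})$ holomorphic. With $\chi$ as in Lemma \ref{noscatter}, put $\psi_0:=-\sum_n\chi(\re\omega+n)J_n$. Then $\psi_0(\omega+1)-\psi_0(\omega)=J_1(\omega)$, so $\bar\partial\psi_0$ is periodic, and it is $O(\omega^{-2})$.

Subtract from $\psi_0$ the convolution of $\cot\pi\omega$ with the restriction of $\bar\partial\psi_0$ to a high half-cylinder. This gives a holomorphic solution $\psi_1$ of the same difference equation, with a finite limit at infinity. Now $be^{-\psi_1}$ is periodic, holomorphic and not identically zero, and it tends to $0$. So it is a power of $e^{2\pi i\omega}$ times a unit.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{split} we may assume that $f$ is polynomial and splits. Fix a point $z$ on a saddle connection, and fix $\kappa$ with $0<\kappa<|x(z)|/|z|$. Call a point $p$ of a holomorphic disc $\ell$ a \emph{crossing} if some iterate of $\ell$ meets a curve $\cC_i$ transversally at the corresponding iterate of $p$.

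\emph{Claim.} If $p$ is a crossing of $\ell$ and $\varepsilon>0$, then there is a crossing $p'$ of $\ell$ with $\sup_n|p_n'-p_n|<\varepsilon$, whose orbit contains a point of norm less than $\varepsilon$ at which $|x|>\kappa|(x,y)|$.

Multiplication by a $\nu$th root of unity preserves $P$. So we may assume that the backward end of the trajectory of $z$ lies in the chart containing $\cC_i$. For large $N$, the function $U^+$ is a coordinate on $f^N(\ell)$ near $p_N$. Let $\ell_L(\zeta)$ be the point of this disc at which
$$U^+=\Upsilon\big(\tau_*+\zeta+\log(w(p_N)/L)\big).$$
For fixed $N$, the disc $\ell_L$ shrinks to $p_N$ as $L\to\infty$. Let $N=N(L)\to\infty$ slowly enough. Then Lemma \ref{out} applies, and the first $N$ iterates of the corresponding points of $\ell$ stay within $o(1)$ of those of $p$.

Next, take the upper horn of the repelling chart that contains the forward end of the trajectory of $z$. By Lemma \ref{horn} and Rouch\'e's theorem, the attracting curve over this horn has a point with $U^-=\Upsilon'(-\log L)$, at which $w=w_L$ satisfies $|w_L|\asymp\log\log L$. Nearby on this curve, let $\ell_L'(\zeta)$ be the point at which
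$$U^-=\Upsilon'\big(\tau_*'+\zeta+\log(-w_L/L)\big).$$
The ratio of these two values of $U^-$ tends to $1$. So by Lemma \ref{horn} this point exists and has $w=w_L+o(1)$. Thus Lemma \ref{out} for $f^{-1}$ applies to $\ell_L'$.

After rescaling, a forward image of $\ell_L$ and a backward image of $\ell_L'$ converge to discs through $z$ in the curves
$$A_-(z)-F=c\,T_-(z)\qquad\text{and}\qquad A_+(z)-F=c\,T_+(z).$$
In the coordinates $(c,F)$ these are lines of different slopes. So for large $L$ the two images meet transversally, near $L^{-1/\nu}z$. The corresponding point $p'\in\ell$ is a crossing, because $\ell_L'$ lies in an attracting curve. After time $N$, the orbits of $p$ and $p'$ are both $o(1)$. This proves the claim.

Start with a disc transverse to $\cC_1$, and apply the claim repeatedly with $\varepsilon$ decreasing fast enough. The orbits of the crossings converge uniformly to an orbit, which therefore tends to $O$. This orbit has infinitely many points with $|x|>\kappa|(x,y)|$. So it does not converge along $[0:1]$, and no other direction is characteristic.
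\end{proof}

\subsection*{Higher dimensions}
For $d=3$, the vector field $Q$ below defines the quadratic foliation of $\p^2$ whose only singularity is a saddle-node; see \cite{CDGM}.

\begin{proof}[Proof of Theorem D]
Use coordinates $x=(x_1,\dots,x_d)$, with the convention $x_{d+1}=0$. Define $Q$ by
$$Q^1=-x_2^2,\quad Q^2=x_1^2+x_2x_3,\quad Q^3=x_1x_2+x_4^2,\quad Q^l=x_{l+1}^2\ \ (4\le l\le d).$$
Suppose that $Q(x)=\lambda x$. If $\lambda\ne0$, then $x_d,\dots,x_4$ vanish in turn, and
$$\lambda^2x_2=x_1(\lambda x_1)+x_2(\lambda x_3)=-x_1x_2^2+x_1x_2^2=0 .$$
So $x_2=0$, and then $x=0$. If $\lambda=0$, then $x_2,x_1,x_4,\dots,x_d$ vanish in turn. Thus the $x_3$-axis is the only characteristic direction of $Q$.

The same is true of $P(x):=Q(x)-\frac{x_3}{d+1}\,x$, and for $P$ this direction is non-degenerate. Since $\operatorname{div}Q=x_3$, we have $\operatorname{div}P=0$. By a lemma of Anders\'en \cite{An}, a divergence-free homogeneous quadratic vector field is a finite sum of fields $\lambda_j(x)^2v_j$, where $\lambda_j$ is a linear form and $\lambda_j(v_j)=0$. Let $f$ be the composition of the shears $x\mapsto x+\lambda_j(x)^2v_j$. It is a polynomial automorphism with leading part $P$ and Jacobian $1$.

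Suppose that $f^n\to O$ on a set of positive measure. By Egorov's theorem, the convergence is uniform on a subset of positive measure. The images of that subset have volume tending to $0$, which is impossible because $f$ preserves volume.
\end{proof}

\end{document}
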